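\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ds}{\Diamond^{*}}
\newcommand{\rs}{{\restriction}}

\title{On Local Finiteness of Modal Algebras\\ without Transitivity or Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agnew proved that a $\sigma$-complete $K4$ algebra is locally finite exactly when it has no infinite descending tower. We remove the assumption of transitivity: a $\sigma$-complete modal algebra with finitely many operators is locally finite if and only if it is locally pretransitive, has no tower, and has locally finite clusters. We determine exactly which Boolean algebras can replace the $\sigma$-complete ones here, and exactly which pretransitive varieties allow the cluster condition to be dropped. We also characterize local finiteness for all $K4$ algebras, complete or not. Finally, we show that the classification of tunable transitive frames by two forbidden subframes has no analogue for $2$-transitive frames. Continuum many forbidden subframes are needed, and for each $k$ there is such a frame whose complex algebra is not locally finite although all of its $k$-generated subalgebras are finite.
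\end{abstract}

\section{Introduction}

A modal algebra is locally finite when each of its finite subsets lies in a finite subalgebra. The logic of such an algebra has the finite model property, even when the variety it generates is not locally finite. For the complex algebra of a Kripke frame, local finiteness amounts to a property of partitions called tunability, which Shapirovsky \cite{Sh19} used to establish the finite model property for finite powers of $(\omega,\leq)$.

For varieties, the starting point is the theorem of Segerberg \cite{Seg} and Maksimova \cite{Mak} that a variety of $K4$ algebras is locally finite if and only if it has finite height. Shapirovsky and Shehtman \cite{SS} showed that, without transitivity, local tabularity of the logic of a class of frames depends on its height together with its clusters. They also found non-transitive logics above which height alone decides the matter. See \cite{Sh22,Sh25} for later developments.

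For individual algebras, the closest earlier work is that of Agnew \cite{Ag}. It shows that a $K4$ algebra with no infinite descending tower is locally finite, and that the converse holds for $\sigma$-complete algebras but not in general. It deduces that a transitive frame is tunable if and only if its reflexive closure omits two subframes: $(\omega,\geq)$ and the disjoint union $D$ of the finite chains. We ask what remains of these results when transitivity or $\sigma$-completeness is removed.

Our main criterion (Theorem \ref{thm:main}) places no condition on the operators. It says that local finiteness is equivalent to the conjunction of local pretransitivity, absence of towers, and local finiteness of certain simple algebras that we call clusters. Sufficiency holds for every modal algebra. Necessity holds under a condition on the Boolean reduct which is weaker than $\sigma$-completeness and cannot be weakened further (Theorem \ref{thm:boolean}). For $K4$ algebras we also give a criterion by forbidden subquotients that needs no completeness at all (Theorem \ref{thm:K4}). The pretransitive varieties in which absence of towers alone suffices are precisely those admitting the finite height criterion (Theorem \ref{thm:variety}).

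One would like to eliminate clusters altogether and classify all tunable frames as in the transitive case, by a short list of forbidden subframes or by a test on boundedly many generators. We prove that both are impossible, already for reflexive relations on $\omega$ whose square is the usual order (Theorems \ref{thm:golod} and \ref{thm:continuum}). The result on generators is an analogue, for full complex algebras, of Golod's examples in group and ring theory \cite{Go} and of the Heyting algebras of Hyttinen and Quadrellaro \cite{HQ}. Beyond these negative results, we do not describe the locally finite clusters.

Section 2 fixes terminology. Section 3 proves the algebraic criteria, applies them to Kripke frames and the finite model property, and ends with the counterexamples.

\section{Preliminary Definitions}

A \emph{modal algebra} $V$ is a Boolean algebra with finitely many operators $\Diamond_1,\dots,\Diamond_r$ preserving finite joins. We put $\Diamond a=\bigvee_i\Diamond_i a$ and $\Diamond^{\leq m}a=\bigvee_{j\leq m}\Diamond^j a$. Two elements \emph{meet} if their meet is nonzero. An element $a$ is \emph{closed} if $\Diamond a\leq a$, and \emph{open} if $-a$ is closed. The closed elements form a sublattice of $V$. An algebra with one operator is a $K4$ algebra if it satisfies $\Diamond\Diamond a\leq\Diamond a$, and an $S4$ algebra if also $a\leq\Diamond a$. It is \emph{weakly transitive} if it satisfies $\Diamond\Diamond a\leq a\vee\Diamond a$.

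A \emph{modal ideal} is a Boolean ideal closed under $\Diamond$. The quotients of $V$ are the algebras $V/J$ with $J$ a modal ideal. For $e\in V$, let $V\rs e$ be the Boolean algebra of elements below $e$, with the operators $a\mapsto e\wedge\Diamond_i a$. If $e$ is open, then $a\mapsto a\wedge e$ is a homomorphism from $V$ onto $V\rs e$.

\begin{definition}
A modal algebra is \emph{locally pretransitive} if for each element $a$ the sequence $(\Diamond^{\leq m}a)_{m<\omega}$ is eventually constant. Its final value, the least closed element above $a$, is denoted $\Ds a$. A variety is \emph{pretransitive} if one $m$ gives $\Ds a=\Diamond^{\leq m}a$ throughout the variety.
\end{definition}

Locally finite algebras are locally pretransitive. So are weakly transitive algebras, with $\Ds a=a\vee\Diamond a$. Local pretransitivity passes to subalgebras and quotients, and homomorphisms preserve $\Ds$. An open element meets $\Ds a$ if and only if it meets $a$.

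For a Kripke frame $F=(X,R_1,\dots,R_r)$, let $R=\bigcup_iR_i$, and let $R^*$ be the reflexive transitive closure of $R$. The \emph{complex algebra} $A(F)$ is $\mathcal P(X)$ with $\Diamond_iY=R_i^{-1}[Y]$. A \emph{subframe} is the restriction of $F$ to a subset. A partition of $X$ is \emph{tuned} if $\Diamond_iY$ is a union of blocks for every block $Y$ and every $i$. Equivalently, the unions of blocks form a subalgebra of $A(F)$. The frame is \emph{tunable} if each finite partition has a finite tuned refinement, that is, if $A(F)$ is locally finite.

Let $D$ be the disjoint union of the chains $(n,\leq)$, $n<\omega$. A quasi-order is \emph{well-founded} if no subframe of it is isomorphic to $(\omega,\geq)$, and \emph{$D$-free} if no subframe is isomorphic to $D$.

\section{Theorems}

We begin with two lemmas of a standard kind. The second expresses the fact that a finite algebra is finitely presented.

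\begin{lemma}\label{lem:zorn}
Let $V$ be locally pretransitive and $\Sigma\subseteq V$. Every modal ideal disjoint from $\Sigma$ extends to a maximal such ideal $M$. Every nonzero closed element of $V/M$ lies above the image of a member of $\Sigma$.
\end{lemma}

\begin{proof}
Zorn's lemma provides $M$. If $c/M$ is nonzero and closed, then the ideal generated by $M$ and $\Ds c$ is modal and properly contains $M$. It therefore contains some $s\in\Sigma$, and $s/M\leq(\Ds c)/M=c/M$.
\end{proof}

For a modal algebra $B$, let $\mathcal U(B)$ be the set of open elements $u$ with $B\rs u$ finite. It contains $0$ and is closed under binary joins.

\begin{lemma}\label{lem:finite}
Let $B$ be finitely generated and locally pretransitive, and let $h$ be a homomorphism from $B$ onto a finite algebra $C$. Then $h(u)=1$ for some $u\in\mathcal U(B)$.
\end{lemma}

\begin{proof}
Choose $s\colon C\to B$ with $h\circ s=\mathrm{id}$. Let $e$ be the join of the finitely many symmetric differences
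\[
g\mathbin{\triangle}s(h(g))\qquad\text{and}\qquad f(s(c_1),\dots,s(c_k))\mathbin{\triangle}s(f(c_1,\dots,c_k)),
\]
where $g$ is a generator, $f$ is a basic operation or constant, and $c_j\in C$. Then $h(e)=0$, so the open element $u=-\Ds e$ has $h(u)=1$. In the quotient $B\rs u$, the finite set $\{u\wedge s(c)\mid c\in C\}$ contains the images of the generators and is closed under the operations. Hence it is all of $B\rs u$.
\end{proof}

\begin{definition}
Let $V$ be locally pretransitive. A \emph{tower} in $V$ is a sequence $(T_i)_{i<\omega}$ of nonzero elements such that, for all $i$,
\[
T_{i+1}\leq\Ds T_i\qquad\text{and}\qquad T_i\wedge\Ds T_{i+1}=0.
\]
A \emph{cluster} of $V$ is an algebra $V'\rs d$, where $V'$ is a quotient of $V$ having a least nonzero closed element $d$.
\end{definition}

In a $K4$ algebra these towers are exactly the infinite descending $\Diamond$-towers of \cite{Ag}. Given a tower, the elements $d_i=\Ds T_i$ decrease strictly. Replacing each $T_i$ by $d_i-d_{i+1}$ gives a tower with the same $d_i$, which we call \emph{full}.

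If $F$ is a finite frame, the clusters of $A(F)$ are the complex algebras of the strongly connected components of $F$. An infinite frame can have further clusters in its algebra: $\mathcal P(\omega)/\mathrm{fin}$ is a cluster of $A(\omega,\leq)$.

\begin{lemma}\label{lem:dichotomy}
Let $B$ be an infinite, finitely generated, locally pretransitive algebra with no tower. Then there are a closed element $d$ with $-d\in\mathcal U(B)$ and a modal ideal $M$, maximal among those omitting $d$, such that $B/M$ is infinite. Moreover, $d/M$ is the least nonzero closed element of $B/M$.
\end{lemma}

\begin{proof}
Write $\mathcal U=\mathcal U(B)$, and note that $1\notin\mathcal U$. Suppose that for every $u\in\mathcal U$ there is $v\in\mathcal U$ with $\Ds(v-u)=-u$. We may take $v\geq u$. Starting with $u_0=0$, we obtain $u_0\leq u_1\leq\cdots$ in $\mathcal U$ such that $T_i=u_{i+1}-u_i$ satisfies $\Ds T_i=-u_i\neq0$. Then $(T_i)$ is a tower, contrary to assumption.

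So there is a closed $d$ with $-d\in\mathcal U$ and $\Ds(v\wedge d)<d$ for all $v\in\mathcal U$. The elements $\Ds(v\wedge d)$ are closed and form an upward directed family, so they generate a modal ideal omitting $d$. Extend it to $M$ by Lemma \ref{lem:zorn} with $\Sigma=\{d\}$. That lemma also gives the last assertion. If $B/M$ were finite, Lemma \ref{lem:finite} would give $v\in\mathcal U$ with $v/M=1$. Then $d/M=(v\wedge d)/M=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sufficient}
A locally pretransitive modal algebra with no tower, all of whose clusters are locally finite, is locally finite.
\end{theorem}

\begin{proof}
Suppose that such an algebra $V$ has an infinite, finitely generated subalgebra $B$. Take $d$ and $M$ from Lemma \ref{lem:dichotomy}. The elements of $V$ lying below members of $M$ form a modal ideal omitting $d$. Extend it to a maximal such ideal $N$, and put $V'=V/N$ and $d'=d/N$. By Lemma \ref{lem:zorn}, $V'\rs d'$ is a cluster of $V$. Maximality of $M$ gives $N\cap B=M$, so $B'=B/M$ is a subalgebra of $V'$. Since $B'$ is infinite and $B'\rs{-d'}$ is finite, $B'\rs d'$ is an infinite subalgebra of this cluster.

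Let $C$ be the subalgebra of $B'\rs d'$ generated by the finitely many elements $d'\wedge g$ and $d'\wedge\Diamond_ib$, where $g$ is a generator of $B'$ and $b\in B'\rs{-d'}$. The set $\{a\in B'\mid d'\wedge a\in C\}$ contains the generators and is closed under the Boolean operations. It is closed under each $\Diamond_i$ because
\[
d'\wedge\Diamond_ia=\bigl(d'\wedge\Diamond_i(d'\wedge a)\bigr)\vee\bigl(d'\wedge\Diamond_i(a-d')\bigr).
\]
Thus $C=B'\rs d'$, and the cluster is not locally finite, a contradiction.
\end{proof}

\begin{remark}\label{rem:wK4}
The cluster condition is automatic for weakly transitive algebras. In a cluster of such an algebra, every $a\neq0$ satisfies $a\vee\Diamond a=1$. If $a$ is an atom, then $\Diamond a\in\{-a,1\}$. Otherwise $a$ is the join of disjoint nonzero $b$ and $c$, and $\Diamond a\geq-b\vee-c=1$. So every Boolean subalgebra of the cluster is closed under $\Diamond$. In particular, Theorem \ref{thm:sufficient} contains Agnew's sufficient condition for $K4$ algebras.
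\end{remark}

We turn to the converse. As observed in \cite{Ag}, the algebra of finite and cofinite subsets of $(\omega,\geq)$ is locally finite and has a tower. The next definition identifies all the Boolean algebras on which this can happen.

\begin{definition}
A sequence $(t_i)_{i<\omega}$ of pairwise disjoint nonzero elements of a Boolean algebra is \emph{coherent} if, whenever each of $a_1,\dots,a_k$ meets infinitely many $t_i$, there are infinitely many $t_i$ meeting all of $a_1,\dots,a_k$. A Boolean algebra is \emph{coherence-free} if none of its quotients has a coherent sequence.
\end{definition}

Suppose that for each disjoint sequence some element $a$ lies above the odd terms and is disjoint from the even terms. Then the algebra is coherence-free. Indeed, a disjoint sequence in a quotient lifts to a disjoint sequence, and the images of $a$ and $-a$ refute coherence. This covers all $\sigma$-complete algebras, their quotients (such as $\mathcal P(\omega)/\mathrm{fin}$), and all $\aleph_1$-saturated algebras.

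\begin{theorem}\label{thm:boolean}
For a Boolean algebra $V_0$, the following are equivalent:
\begin{itemize}
\item[(a)] $V_0$ is coherence-free;
\item[(b)] no locally finite modal algebra with Boolean reduct $V_0$ has a tower;
\item[(c)] no locally finite $S4$ algebra with Boolean reduct $V_0$ has a tower.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $V$ be locally finite with a full tower $(T_i)$, and let $d_i=\Ds T_i$. Apply Lemma \ref{lem:zorn} to the zero ideal and $\Sigma=\{d_i\mid i<\omega\}$, and work in the resulting quotient. There $\Ds T_i=d_i\neq0$, so $(T_i)$ is still a full tower, and every nonzero closed element lies above some $d_i$. We show that $(T_i)$ is coherent.

Let each of $a_1,\dots,a_k$ meet infinitely many $T_i$, and fix $m$. The subalgebra generated by $a_1,\dots,a_k,d_m$ is finite. Finite meets of nonzero closed elements are nonzero, so this subalgebra has a least nonzero closed element $c$. We have $d_i\leq c\leq d_m$ for some $i$. Hence $a_j\wedge c\neq0$, and so $\Ds(a_j\wedge c)=c$, for every $j$. Let $l\geq m$ be the greatest index with $c\leq d_l$. If $a_j\wedge T_l=0$, then $a_j\wedge c\leq d_{l+1}$, and therefore $c\leq d_{l+1}$, which is false. Thus $T_l$ meets every $a_j$. As $m$ was arbitrary, the sequence is coherent.

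(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Suppose that $h$ is a surjective Boolean homomorphism on $V_0$ and $(h(t_i))$ is coherent. We may choose the $t_i$ pairwise disjoint. Put $d_i=-\bigvee_{j<i}t_j$ and $d_\infty=0$. Let $\nu(a)$ be the least $i$ with $h(a\wedge t_i)\neq0$, or $\infty$ if there is none, and define
\[
\Diamond a=a\vee d_{\nu(a)}.
\]
Since $\nu(a\vee b)=\min(\nu(a),\nu(b))$ and $\nu(d_i)=i$ for $i\leq\infty$, this is an $S4$ operator. Since $\Diamond t_i=d_i$, the sequence $(t_i)$ is a tower.

Let $P$ be a finite partition of $1$. Call $a\in P$ large if $h(a\wedge t_i)\neq0$ for infinitely many $i$. By coherence, there is $m$ such that $h(a\wedge t_m)\neq0$ for all large $a$, while $h(a\wedge t_i)=0$ for the other $a\in P$ and all $i\geq m$. The nonzero elements among $a\wedge t_i$ $(i<m)$ and $a\wedge d_m$, for $a\in P$, form a partition of $1$ on which $\nu$ takes values in $\{0,\dots,m,\infty\}$. The finite Boolean algebra they generate contains $P$ and $d_0,\dots,d_m$, so it is closed under $\Diamond$. Hence $(V_0,\Diamond)$ is locally finite.
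\end{proof}

\begin{theorem}\label{thm:main}
Let $V$ be a modal algebra whose Boolean reduct is coherence-free, for instance $\sigma$-complete. Then $V$ is locally finite if and only if it is locally pretransitive, has no tower, and all of its clusters are locally finite.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:sufficient} and \ref{thm:boolean}, it remains to see that a cluster $V'\rs d$ of a locally finite algebra is locally finite. The subalgebra of $V'\rs d$ generated by a finite set $G$ is contained in the subalgebra of $V'$ generated by $G\cup\{d\}$, which is finite.
\end{proof}

On other Boolean algebras, a criterion has to record more than the presence of a tower. For $K4$ algebras the following notion supplies what is missing. Conditions $(\alpha)$ and $(\beta)$ are the familiar reductions from the construction of universal frames; see \cite[Chapter 8]{CZ}.

\begin{definition}
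A \emph{spire} is an infinite transitive frame $(X,R)$, with a coloring $\chi$ of $X$ by finitely many colors, in which every $R(x)$ is finite and every $R^{-1}(x)$ is cofinite. Its \emph{algebra} is the subalgebra of $A(X,R)$ consisting of the sets that differ by a finite set from a union of color classes. Put
\[
R^\circ(x)=\{y\mid xRy\text{ and not }yRx\},\qquad \kappa(x)=\{\chi(y)\mid xRy\text{ and }yRx\}.
\]
The spire is \emph{reduced} if no two distinct points $x,y$ of the same color satisfy either of the following:
\begin{itemize}
\item[$(\alpha)$] $R^\circ(x)=R^\circ(y)$ and $\kappa(x)=\kappa(y)$;
\item[$(\beta)$] $yRy$, $R^\circ(x)=R(y)$ and $\kappa(x)\subseteq\kappa(y)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduced}
A spire is reduced if and only if the only tuned refinement of its partition into color classes is the partition into singletons.
\end{lemma}

\begin{proof}
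Suppose that distinct $x,y$ of the same color satisfy $(\alpha)$ or $(\beta)$, and let $Y$ be the union of their strongly connected components. All points of $Y$ have the same successors outside $Y$ and see the same colors inside $Y$. Dividing $Y$ by color and $X-Y$ into singletons therefore gives a tuned refinement that identifies $x$ and $y$.

Conversely, let $\sim$ be the equivalence relation of a tuned refinement with a block that is not a singleton. Write $s(x)=|R^\circ(x)|$. This number is constant on strongly connected components, and $s(z)<s(x)$ for $z\in R^\circ(x)$. Let $k$ be least such that two distinct equivalent points have $s\leq k$. The set $U=\{z\mid s(z)<k\}$ is closed under successors, and $\sim$ is equality on $U$.

Suppose first that $x\sim y$ with $s(x)=k$ and $y\in U$. Each point of $R^\circ(x)\subseteq U$ is equivalent to a point of $R(y)\subseteq U$, so $R^\circ(x)\subseteq R(y)$. As $s(x)>s(y)$, some $z\in R^\circ(x)$ satisfies $yRzRy$. Thus $yRy$ and $R(y)=R(z)\subseteq R^\circ(x)$. If $xRx'Rx$, then $x'\sim y'$ for some $y'\in R(y)$. This $y'$ has a successor equivalent to $x$, which must be $y$. Hence $\chi(x')\in\kappa(y)$, and $(\beta)$ holds.

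If there is no such pair, take distinct $x\sim y$ with $s(x)=s(y)=k$. The sets $R(x)$ and $R(y)$ meet the same blocks. Comparing the blocks that meet $U$ gives $R^\circ(x)=R^\circ(y)$, and comparing the others gives $\kappa(x)=\kappa(y)$. So $(\alpha)$ holds.
\end{proof}

\begin{theorem}\label{thm:K4}
A $K4$ algebra is locally finite if and only if none of its subalgebras has a homomorphism onto the algebra of a reduced spire.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduced}, the color classes of a reduced spire generate an infinite algebra. This proves necessity.

Conversely, let $B_0$ be an infinite, finitely generated $K4$ algebra. Apply Lemma \ref{lem:zorn} to the zero ideal and $\Sigma=\{-u\mid u\in\mathcal U(B_0)\}$. The resulting quotient $B$ is infinite by Lemma \ref{lem:finite}, and $B\rs u$ is finite for every open $u\neq1$. Let $X$ be the set of atoms of $B$ lying below an open element other than $1$. By Theorem \ref{thm:sufficient} and Remark \ref{rem:wK4}, $B$ has a tower, and hence infinitely many open elements. So $X$ is infinite.

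If $a\neq0$, then all but finitely many members of $X$ lie below $\Ds a$. Thus some open $u\neq1$ meets $\Ds a$, and so meets $a$. As $u$ is a finite join of members of $X$, one of them lies below $a$. It follows that $a\mapsto\{x\in X\mid x\leq a\}$ is a Boolean embedding.

Define $xRy$ by $x\leq\Diamond y$. This relation is transitive, and $R^{-1}(y)$ is cofinite since $\Ds y=y\vee\Diamond y$. If $x\leq u$ with $u\neq1$ open, then $x\leq\Diamond a$ if and only if $x\leq\Diamond(a\wedge u)$. Therefore $R(x)$ is finite and the embedding preserves $\Diamond$.

Color each $x$ by the set of generators of $B$ above it. This gives a spire. The image of $B$ is generated by unions of color classes, and it contains all color classes and all singletons. So it is the algebra of this spire. For any tuned refinement of the coloring, every element of the image, and in particular every singleton, is a union of blocks. The spire is thus reduced by Lemma \ref{lem:reduced}.
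\end{proof}

\begin{remark}
The number of colors cannot be bounded. For $n\geq1$, take the pairs $(j,i)\in\omega\times\{0,\dots,n\}$ with $i\not\equiv j\pmod{n+1}$. Give $(j,i)$ the color $i$, and let $(j,i)R(j',i')$ when $j\geq j'$. This spire is reduced, since colors are distinct within a level $j$ and consecutive levels have incomparable sets of colors.

However, if a partition in its algebra has at most $n$ blocks, then one block contains almost all points of two colors $i\neq i'$. Any sufficiently large level $j\equiv i$ then meets every infinite block, and the finite blocks lie in earlier levels. Splitting the earlier levels into singletons gives a finite tuned refinement.
\end{remark}

We now ask when the cluster condition can be omitted. Define
\[
b_0=1,\qquad b_h=p_h\wedge\Ds(b_{h-1}-\Ds p_h).
\]
In a pretransitive variety, $b_h$ is the negation of Segerberg's formula $B_h$ written with $\Ds$. An algebra has \emph{finite height} if it satisfies $b_h=0$ for some $h$. We say that a pretransitive variety \emph{admits the finite height criterion} if all of its members of finite height are locally finite. For one operator, this is the notion studied in \cite{SS,Sh25}.

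\begin{theorem}\label{thm:variety}
A pretransitive variety admits the finite height criterion if and only if all of its members without towers are locally finite. In that case, the following are equivalent for each $\sigma$-complete member $V$:
\begin{itemize}
\item[(a)] $V$ is locally finite;
\item[(b)] every one-generated subalgebra of $V$ is finite;
\item[(c)] $V$ has no tower.
\end{itemize}
\end{theorem}

\begin{proof}
If $(T_i)$ is a tower, the assignment $p_i=T_i$ gives $b_h\geq T_h\neq0$ by induction on $h$. So algebras of finite height have no towers, which proves one direction.

For the other, suppose that a member without towers is not locally finite. By Lemma \ref{lem:dichotomy}, the variety contains an infinite, finitely generated algebra $B/M$ with only finitely many open elements. Fix an assignment in this algebra. If an open element $u$ meets $b_h$, where $h\geq1$, then $u-\Ds p_h$ is a strictly smaller open element meeting $b_{h-1}$. Thus $b_h\neq0$ yields $h+1$ distinct open elements. So $B/M$ has finite height, and the finite height criterion fails.

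It remains to prove (b)$\Rightarrow$(c), for which we adapt the alternating joins of \cite{Ag}. Let $(T_i)$ be a full tower, $d_i=\Ds T_i$, and $a=\bigvee_{i\text{ odd}}T_i$. Then $\Ds a=d_1$. For odd $i$ we have $T_{i+1}\leq d_i-a\leq d_{i+1}$, so $d_{i+1}=\Ds(d_i-a)$. Likewise $d_{i+1}=\Ds(d_i\wedge a)$ for even $i$. Hence $a$ generates every $d_i$ with $i\geq1$.
\end{proof}

To pass to Kripke frames we use the following result of Agnew.

\begin{prop}[{\cite[Section 3]{Ag}}]\label{prop:agnew}
The complex algebra of a quasi-order has no tower if and only if the quasi-order is well-founded and $D$-free.
\end{prop}

\begin{corollary}\label{cor:frames}
A Kripke frame $F=(X,R_1,\dots,R_r)$ is tunable if and only if the following hold:
\begin{itemize}
\item[(i)] for each $Y\subseteq X$ there is $m$ such that every point with an $R$-path into $Y$ has one of length at most $m$;
\item[(ii)] $(X,R^*)$ is well-founded and $D$-free;
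\item[(iii)] all clusters of $A(F)$ are locally finite.
\end{itemize}
If $A(F)$ lies in a pretransitive variety admitting the finite height criterion, then (ii) alone is necessary and sufficient.
\end{corollary}

\begin{proof}
Condition (i) says that $A(F)$ is locally pretransitive, and in that case $\Ds$ is the operator of $R^*$. Apply Theorems \ref{thm:main} and \ref{thm:variety} and Proposition \ref{prop:agnew}.
\end{proof}

Shapirovsky and Shehtman \cite{SS} proved that, for each $n\geq2$, a logic containing $\Diamond^np\to\Diamond p\vee p$ is locally tabular if and only if it has finite height. Since the logic of a class of tunable frames has the finite model property, we obtain the following.

\begin{corollary}\label{cor:fmp}
Suppose that $R^n\subseteq R\cup\Delta_X$ for some $n\geq2$, where $\Delta_X$ is the diagonal. Then $(X,R)$ is tunable if and only if $(X,R^*)$ is well-founded and $D$-free. The logic of any class of frames with these properties has the finite model property.
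\end{corollary}

The rest of the paper shows how badly this classification fails for general frames. Call $(\omega,R)$ a \emph{square root of $(\omega,\leq)$} if $R$ is reflexive and $R\circ R$ is the usual order. Such a frame satisfies (i) and (ii) of Corollary \ref{cor:frames}, and its strongly connected components are single points.

Our examples delete a few edges from $\leq$. The use of missing edges to generate sets one after another comes from examples such as Shapirovsky's frame of integers related by $|x-y|\neq1$ \cite[Section 3]{Sh22}.

Fix $\lambda\colon\omega\to\omega$ such that every \emph{column} $L_u=\lambda^{-1}(u)$ is infinite and $L_0$ is the set of even numbers. Let $E$ assign to each $u<\omega$ a finite set $E(u)\subseteq\omega-\{0,u\}$, with $E(0)=\emptyset$. Define $F_E=(\omega,R)$ by
\[
xRy\quad\text{iff}\quad x\leq y\ \text{ and }\ \lambda(y)\notin E(\lambda(x)).
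\]
This relation is reflexive. If $x\leq y$ but not $xRy$, then $x<y$ and both are odd, so $xR(x+1)Ry$. Thus $F_E$ is a square root of $(\omega,\leq)$. Directly from the definition,
\begin{equation}\label{eq:diamond}
\Diamond A=
\begin{cases}
\{x\mid v\notin E(\lambda(x))\}&\text{if $A$ is an infinite subset of $L_v$,}\\
\omega&\text{if $A$ meets infinitely many columns.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:tuning}
Let $Q$ be a finite partition of $Y\subseteq\omega$, each block of which either lies in one column or meets infinitely many columns. Suppose that $\{x\in Y\mid v\in E(\lambda(x))\}$ is a union of blocks whenever $L_v$ contains an infinite block. Then $Q$ has a finite refinement that is tuned in $F_E\rs Y$.
\end{lemma}

\begin{proof}
Choose $m$ such that the finite blocks lie in $[0,m]$, and split off the points of $Y\cap[0,m]$ as singletons. Their predecessors lie in $[0,m]$. The remaining blocks are covered by \eqref{eq:diamond}.
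\end{proof}

The difficulty with a complex algebra is that a generator may be any subset, so it can be used to skip ahead in a process of generation. The next lemma provides a tree in which no pattern of skips avoids the children of a given node.

\begin{lemma}\label{lem:tree}
For each $n\geq1$ there is a tree order $\preccurlyeq$ on $\omega$, contained in $\leq$, with root $0$ of depth $0$ and all nodes of depth at most $n$, that has the following property. Every infinite sequence $(v_j)$ satisfying $v_j\preccurlyeq v_{j+1}-1$ for all $j$ contains infinitely many children of each node of depth less than $n$.
\end{lemma}

\begin{proof}
We construct the infinite word $p(1)p(2)\cdots$, where $p(j)<j$ is the parent of $j$. A prefix of length $\ell$ determines the tree on $\{0,\dots,\ell\}$. Call a node \emph{inner} if its depth is less than $n$. For an inner node $v\leq\ell$, the operation $\mathrm{Copy}(v)$ appends the word
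\[
v\;p(v+1)\cdots p(\ell)
\]
to the current prefix. Start with the empty word and proceed in rounds. In each round, list in increasing order the inner nodes present at its start, and apply $\mathrm{Copy}$ to each in turn. Only inner nodes are written, so all depths are at most $n$. Each inner node is written infinitely often.

For inner $v$, let $\sigma_v=p(v+1)\cdots p(\ell_v)$, where $\ell_v$ is the length just before the first $\mathrm{Copy}(v)$. We need two facts.

First, at every stage, each occurrence of the letter $v$ is followed by $\sigma_v$ within the current prefix. This follows by induction. A new occurrence either begins a word appended by $\mathrm{Copy}(v)$, or lies in a copied suffix and is followed there by everything that followed the original.

Second, $\sigma_v$ contains every inner $a<v$. Indeed, $\mathrm{Copy}(a)$ precedes the first $\mathrm{Copy}(v)$ in the same round, and it writes $a$ at a position greater than $v$.

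Fix an inner node $a$, and let $\rho(j)$ be the least $t\geq1$ with $p(j+t)=a$. By the two facts, $\rho(w)=\rho(v)$ whenever $w$ is a child of a node $v>a$. Hence
\[
a<v\preccurlyeq w\quad\text{implies}\quad\rho(w)=\rho(v).
\]
A sequence $(v_j)$ as in the statement is strictly increasing. Once $v_j>a$, either $p(v_{j+1})=a$ or
\[
\rho(v_{j+1})=\rho(v_{j+1}-1)-1=\rho(v_j)-1.
\]
Since $\rho$ is positive, the first alternative occurs infinitely often.
\end{proof}

\begin{theorem}\label{thm:golod}
For each $n\geq1$ there is a square root $F$ of $(\omega,\leq)$ in which every partition with at most $n$ blocks has a finite tuned refinement, but some partition with $n+1$ blocks has none. In particular, for $n=2^k$, all $k$-generated subalgebras of $A(F)$ are finite and some $(k+1)$-generated subalgebra is infinite.
\end{theorem}

\begin{proof}
Take the tree of Lemma \ref{lem:tree}, with depth function $\delta$. Let $F=F_E$, where
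\[
E(u)=\{v\neq0\mid v\preccurlyeq u-1\}\qquad(u\geq1).
\]
For $0\leq i\leq n$, let $Z_i$ be the union of the columns $L_u$ with $u\geq1$ and $\delta(u-1)=i$, and add $L_0$ to $Z_n$. These sets partition $\omega$, and $Z_0=L_1$. By \eqref{eq:diamond},
\[
Z_{\delta(v)}-\Diamond L_v=L_{v+1}\qquad(v\geq1).
\]
So this partition generates an infinite algebra and has no finite tuned refinement.

Now let $\chi$ color $\omega$ with at most $n$ colors. For a finite set $K\subseteq\omega$ containing $0$ and for $u\notin K$, let $\pi_K(u)$ be the $\preccurlyeq$-greatest $v\in K$ with $v\preccurlyeq u-1$. For $v\in K$ and a color $\gamma$, put
\[
A_K(v,\gamma)=\{u\notin K\mid\pi_K(u)=v\text{ and }\gamma\in\chi[L_u]\}.
\]
Start with $K=\{0\}$. As long as some $A_K(v,\gamma)$ is finite and nonempty, choose one such set, add its members to $K$, and draw an arrow from $v$ to each of them.

\smallskip
\noindent\textbf{Claim.} This process terminates.
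\smallskip

Suppose not. If $K\subseteq K'$ and $v\in K$, then $A_{K'}(v,\gamma)\subseteq A_K(v,\gamma)-K'$. So each pair $(v,\gamma)$ is chosen at most once. The arrows therefore form an infinite, finitely branching tree with root $0$. By K\H{o}nig's lemma it has an infinite path $0=v_0,v_1,\dots$, and this path satisfies $v_j\preccurlyeq v_{j+1}-1$.

For any node $v$, let $C(v)=\{u\geq1\mid v\preccurlyeq u-1\}$, and let $\Gamma(v)$ be the set of colors occurring in the columns $L_u$ with $u\in C(v)$. This set is nonempty, and $\Gamma(w)\subseteq\Gamma(v)$ when $v\preccurlyeq w$.

Let $v$ lie on the path. Some $A_K(v,\gamma)$ is finite and nonempty, and in particular $\gamma\in\Gamma(v)$. The subtrees rooted at the children $w$ of $v$ are pairwise disjoint, as are the sets $C(w)$. Thus, for all but finitely many children $w$, the subtree at $w$ misses $K$, and $C(w)$ misses $K\cup A_K(v,\gamma)$. For such $w$, every $u\in C(w)$ has $\pi_K(u)=v$, and so $\gamma\notin\chi[L_u]$. Hence $\Gamma(w)\subsetneq\Gamma(v)$ for all but finitely many children $w$ of $v$.

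By Lemma \ref{lem:tree}, we can now choose nodes $0=w_0,w_1,\dots,w_n$ on the path, each a child of the one before, with
\[
\Gamma(w_0)\supsetneq\Gamma(w_1)\supsetneq\dots\supsetneq\Gamma(w_n)\neq\emptyset.
\]
This requires $n+1$ colors, and the claim follows.

\smallskip
Let $K$ be the final set. Let $Q$ consist of the nonempty sets among
\[
L_v\cap\chi^{-1}(\gamma)\qquad\text{and}\qquad\lambda^{-1}[A_K(v,\gamma)]\cap\chi^{-1}(\gamma),
\]
where $v\in K$ and $\gamma$ is a color. This is a finite partition refining the coloring. Each block of the second kind meets infinitely many columns, because the process has stopped. For $v\in K$ and $u\notin K$, we have $v\in E(u)$ if and only if $0\neq v\preccurlyeq\pi_K(u)$. So Lemma \ref{lem:tuning} applies to $Q$ and gives a finite tuned refinement.

Finally, $k$ sets induce a partition with at most $2^k$ blocks, and every partition with $2^k+1$ blocks is induced by $k+1$ sets.
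\end{proof}

A square root of $(\omega,\leq)$ has $R^i={\leq}$ for all $i\geq2$. Together with Corollary \ref{cor:fmp}, this determines the range of the classification among the usual pretransitivity axioms.

\begin{corollary}
Let $n\geq2$ and $I\subseteq\{0,\dots,n-1\}$. The equivalence ``$(X,R)$ is tunable iff $(X,R^*)$ is well-founded and $D$-free'' holds for all frames validating $\Diamond^np\to\bigvee_{i\in I}\Diamond^ip$ if and only if $I\subseteq\{0,1\}$.
\end{corollary}

Nor can the classification be repaired by adding countably many forbidden subframes.

\begin{theorem}\label{thm:continuum}
Let $\mathcal G$ be a set of non-tunable frames such that every non-tunable square root of $(\omega,\leq)$ has a subframe isomorphic to a member of $\mathcal G$. Then $|\mathcal G|\geq2^{\aleph_0}$.
\end{theorem}

\begin{proof}
For a set $S$ of positive integers and $u\geq1$, let $E_S(u)$ contain $u-1$ if $u\geq2$, contain $u+1$ if $u\in S$, and contain nothing else. Write $F_S$ for $F_{E_S}$. By \eqref{eq:diamond}, we have $L_2=-\Diamond L_1$ and $L_{v+1}=(-\Diamond L_v)-L_{v-1}$ for $v\geq2$. So $F_S$ is not tunable. It suffices to show that a fixed non-tunable frame $G$ embeds as a subframe in $F_S$ for only countably many $S$.

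Suppose that $G\cong F_S\rs Y$, and let $N=\{u\geq1\mid L_u\cap Y\text{ is infinite}\}$. We claim that $N$ is cofinite. Otherwise, given a finite partition of $Y$, choose a positive $g\notin N$ so large that each block meeting only finitely many columns lies in $L_0\cup\dots\cup L_g$. Cut every block into its intersections with $L_0,\dots,L_g$ and the remainder. If an infinite piece lies in $L_v$, then $v<g$, so $v\in E_S(u)$ implies $u\leq g$. Lemma \ref{lem:tuning} now gives a finite tuned refinement. Thus $G$ would be tunable, a contradiction.

Define a directed graph $H(G)$, depending only on $G$, as follows. Its vertices are the classes of the equivalence relation ``$R(x)\mathbin{\triangle}R(x')$ is finite'', where $R$ is the relation of $G$. There is an edge from a class $A$ to a class $B$ when $B-R(x)$ is infinite for $x\in A$.

In $F_S\rs Y$, points $x$ and $x'$ are equivalent exactly when $E_S(\lambda(x))\cap N=E_S(\lambda(x'))\cap N$. Choose $g\geq4$ with $[g-3,\infty)\subseteq N$. For $u\geq g$, the set $L_u\cap Y$ is a whole class. Indeed, $u-1\in E_S(u')$ forces $u'\in\{u,u-2\}$, and $u-3$ belongs to $E_S(u-2)$ but not to $E_S(u)$. There are only finitely many other classes. For $u,v\geq g$, there is an edge from $L_u\cap Y$ to $L_v\cap Y$ exactly when $v\in E_S(u)$.

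Deleting finitely many vertices from $H(G)$ therefore leaves a one-way infinite path, whose two-way edges record $S\cap[g,\infty)$. So $S$ is determined by $G$, the deleted set, the number $g$, and $S\cap[1,g)$. Since $H(G)$ is countable, there are only countably many possibilities for $S$.
\end{proof}

\end{document}
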